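\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\Fq{\mathbb F_q}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\one{\mathbf 1}
\def\PS{\mathrm{PS}}
\DeclareMathOperator{\codim}{codim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The largest Erd\H{o}s-Ko-Rado sets of flags in classical spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the largest Erd\H{o}s-Ko-Rado (EKR) sets of maximal flags in the finite classical buildings of rank at least three. The classification holds over every finite field, except in type $A_{2n}$ and in the Hermitian polar spaces $H(5,q)$ and $H(9,q)$, where we need $q$ to be large. For $q=2$ it contains an infinite family that does not come from an EKR-set of subspaces. As a consequence, we solve the EKR problem for generators of $H(2n-1,q)$, $n$ odd, for all $q$ when $n\ge7$ and for large $q$ when $n=5$.
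\end{abstract}

\tableofcontents

\section{Introduction}

An EKR-set in a finite spherical building is a set of maximal flags, or chambers, no two of which are opposite. De Beule, Mattheus and Metsch bounded the size of such sets with the ratio bound \cite{DBMM22}. In \cite{DBMM24} they described the eigenspace for the smallest eigenvalue of the opposition graph, with the aim of classifying the largest examples. The present paper carries out this classification. It also covers the two families of classical buildings in which the ratio bound is not sharp.

So far the classification was known almost only over large fields. Heering, Lansdown and Metsch \cite{HLM24} obtained it in $\Fq^{2n}$ for $q$ large in terms of $n$, and for all $q$ when $n=2$. De Beule, Heering, Mattheus and Metsch \cite{DBHMM25} treated polar spaces with parameter $e\ge1$, again for large $q$. In $\Fq^{2n+1}$ with $n\geq 2$, the maximum size was known only for $n=2$ and large $q$ \cite{Heering24}, although Heering \cite{Heering26} recently settled the related problem for flags of type $\{n,n+1\}$ for large $q$. In $H(2n-1,q)$ with $n\ge5$ odd, even the problem for generators is open: it is the case left by Pepe, Storme and Vanhove \cite{PSV11}. The best upper bound there, due to Metsch \cite{Metsch15} and improving on \cite{IM14}, is about $\sqrt q$ times the size of a point-pencil.

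We use three arguments. When the ratio bound is attained, the characteristic function is a sum of functions of the individual elements of a flag. We compare this with the way an EKR-set meets a panel, and find that normally a single summand survives. In Hermitian spaces of odd rank, one module has an eigenvalue that is too negative. We show by a moment inequality that a large EKR-set has no component in it. In the remaining cases we pass to the algebraic closure and study subvarieties of the flag variety. \\

\noindent\textbf{Results.} We write $C_i$ for the $i$-dimensional subspace of a chamber $C$, and $[k]_q=(q^k-1)/(q-1)$. The \emph{density} of a set of chambers is the proportion of all chambers that it contains.

\begin{theorem}\label{thm:A}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] For every $q$, the largest EKR-sets of $\Fq^{2n}$ are the sets $\{C: P\subseteq C_n\}$ and $\{C:C_n\subseteq H\}$, where $P$ is a point and $H$ is a hyperplane.
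\item[(b)] For $q$ large in terms of $n$, the largest EKR-sets of $\Fq^{2n+1}$ are
\[\{C: P\subseteq C_n\text{ or }L\subseteq C_{n+1}\},\qquad \{C: P\subseteq C_n\text{ or }P\subseteq C_{n+1}\subseteq H\}\]
and their duals, where $L$ is a line and $H$ is a hyperplane on the point $P$. Their density is $\bigl([n]_q+\frac{q^n}{q^n+1}\bigr)/[2n+1]_q$.
\end{enumerate}
\end{theorem}

The sets in (b) come from a construction of Blokhuis and Brouwer \cite{BB17}.

Let $\PS(n,e,q)$ be a classical polar space of rank $n$ over $\Fq$ with $q^e+1$ generators on each $(n-1)$-space. The case $e=1/2$ is $H(2n-1,q)$ with $q$ a square. For even $q$ we identify $W(2n-1,q)$ with $Q(2n,q)$. Below, $P$ is a point, $G$ is a generator, and $Z$ is a hyperplane section $Q^+(2n-1,q)$ of $Q(2n,q)$.

\begin{theorem}\label{thm:B}
Consider $\PS(n,e,q)$ with $n\ge3$ and $e>0$.
\begin{enumerate}
\item[(a)] If $(n,e)\ne(3,\frac12),(5,\frac12)$, then for every $q$ the largest EKR-sets have density $1/(q^{n+e-1}+1)$. They are the following sets:
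\begin{enumerate}
\item[(i)] $\{C:C_1\subseteq G\}$;
\item[(ii)] $\{C:P\subseteq C_n\}$;
\item[(iii)] in $Q(2n,q)$ with $n$ odd, the chambers with $C_n$ in a given class of generators of $Z$;
\item[(iv)] for $n=3$ and $e=1$, $\{C:\dim(C_3\cap G)\ge2\}$;
\item[(v)] in $Q(2n,2)$, $\{C:C_{n-1}\subseteq Z,\ C_n\not\subseteq Z\}$.
\end{enumerate}
\item[(b)] For large $q$, the largest EKR-sets of $H(9,q)$ are (i) and (ii), and those of $H(5,q)$ are the sets $\{C:\dim(C_3\cap G)\ge2\}$.
\end{enumerate}
\end{theorem}

Membership in (v) is not determined by a single subspace of the chamber. So the main theorem of \cite{DBHMM25} fails for $q=2$ and $e=1$, in every rank, and holds in all other cases. For rank two, where we make no claim of novelty for (v), we refer to \cite{Metsch21}.

\begin{cor}\label{cor:gen}
Let $n\ge7$ be odd and $q$ any square prime power, or let $n=5$ and $q$ be large. The largest sets of pairwise intersecting generators of $H(2n-1,q)$ are the point-pencils.
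\end{cor}

In type $D_n$ we write a chamber of $Q^+(2n-1,q)$ as $(C_1,\dots,C_{n-2},C_+,C_-)$, where $C_\pm$ are generators of the two classes that meet in an $(n-1)$-space $C_{n-1}$.

\begin{theorem}\label{thm:D}
For $n\ge4$ and every $q$, the largest EKR-sets in type $D_n$ are the sets $\{C:C_1\subseteq G\}$; for $n$ even also $\{C:P\subseteq C_\varepsilon\}$; and for $n=4$ also $\{C:\dim(C_\varepsilon\cap G)=3\}$ with $G$ of class $-\varepsilon$. Here $\varepsilon\in\{+,-\}$.
\end{theorem}

We have not been able to remove the condition on $q$ from Theorems \ref{thm:A}(b) and \ref{thm:B}(b). \\

\noindent\textbf{Structure of the paper.} Section \ref{sec:previous} collects the results that we use. The panel argument is given in Section \ref{sec:panels}. Section \ref{sec:types} proves all statements that hold for every $q$, and Section \ref{sec:large} proves those for large $q$.

\section{Previous results}\label{sec:previous}

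\noindent\textbf{Notation and terminology.} Real functions on the set $\cC$ of chambers carry the inner product $\ip fg=\E[fg]$, for the uniform probability measure. We let $(Af)(C)$ be the average of $f$ over the chambers opposite to $C$. Throughout, $\cF$ is an EKR-set with characteristic function $f$ and density $\mu$, so that $Af$ vanishes on $\cF$. \emph{Maximal} means maximal under inclusion. An \emph{$i$-panel} consists of all chambers that agree with a given one except possibly in type $i$. For a function $w$ on points, $w(U)$ is the sum of $w$ over the points in $U$.

We put $\theta=q^n$ for $\Fq^{2n}$ and $\theta=q^{n+e-1}$ for polar spaces, with $e=0$ in type $D_n$. If the smallest eigenvalue of $A$ is $-1/\theta$, the ratio bound states that
\begin{equation}\label{eq:ratio}
\mu\le\frac1{\theta+1},\qquad\text{and equality implies }\ Af=\frac{1-f}\theta .
\end{equation}
In that case $f-\mu$ is an eigenvector for $-1/\theta$.

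We call a function \emph{additive} if it has the form $\sum_ig_i(C_i)$, with one summand for each type. Only $g_i$ can vary along an $i$-panel. As the building is connected, the summands are therefore unique up to additive constants.

We write $M_{(\alpha,\beta)}$ for the isotypic component of $\mathbb R^\cC$ indexed by a pair of partitions. For a partition $\alpha$, let $\delta(\alpha)$ be $\binom{|\alpha|}2$ minus the sum of the contents of its boxes. Then $\delta([m])=0$, $\delta([m-1,1])=m$, and $\delta(\alpha)\ge2m-2$ for all other partitions of $m$.

\begin{theorem}[\cite{Brouwer10,DBMM22,DBMM24}]\label{thm:eig}\
\begin{enumerate}
\item[(a)] In $\Fq^{2n}$ the smallest eigenvalue of $A$ is $-1/\theta$, and its eigenspace is spanned by additive functions.
\item[(b)] In $\PS(n,e,q)$ with $e>0$, the operator $A$ acts on $M_{(\alpha,\beta)}$ as the scalar
\[(-1)^kq^{-k(n-k+e)-\delta(\alpha)-\delta(\beta)},\qquad k=|\beta|.\]
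\item[(c)] In type $D_n$ the smallest eigenvalue is $-1/\theta$, and its eigenspace is contained in $M_{([n-1],[1])}$.
\end{enumerate}
\end{theorem}

Part (a) is contained in the main theorem of \cite{DBMM24}. By (b), if $e\ge1$, or if $e=1/2$ and $n$ is even, the smallest eigenvalue is $-1/\theta$. Its eigenspace is then contained in $M_{([n-1],[1])}\oplus M_{(\emptyset,[n])}$.

The collinearity graph of a polar space has eigenspaces $\langle\one\rangle$, $\cT$ and $\cO$, where $\cT$ belongs to the second largest eigenvalue $q^{n-1}-1$. The characteristic functions of generators span $\langle\one\rangle\oplus\cT$. For a generator $G$ and an $s$-space $S$ of the polar space we have $\dim(G\cap S^\perp)=n-s+\dim(G\cap S)$. Hence, with $\mathcal P$ the set of points,
\begin{equation}\label{eq:perp}
w(S^\perp)=q^{n-s}w(S)+\frac{[n-s]_q}{[n]_q}\,w(\mathcal P)\qquad\text{for all }w\in\langle\one\rangle\oplus\cT .
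\end{equation}

The module $M_{([n-1],[1])}$ is a sum of $n$ copies of $\cT$. The $n$ maps $w\mapsto w(C_i)$ are injective on $\cT$, and their images are independent by the uniqueness of summands. So in types $B_n$ and $D_n$,
\begin{equation}\label{eq:refl}
M_{([n-1],[1])}=\Bigl\{\sum_iw_i(C_i): w_i\in\cT\Bigr\}.
\end{equation}
In type $B_n$, the same maps are injective on $\cO$ for $i<n$ and zero for $i=n$, and they give the $n-1$ copies of $\cO$ in $M_{([n-1,1],\emptyset)}$. Therefore
\begin{equation}\label{eq:D}
\cD:=\operatorname{span}\{\one_{P\subseteq C_i}\}=\langle\one\rangle\oplus M_{([n-1],[1])}\oplus M_{([n-1,1],\emptyset)}.
\end{equation}

We regard functions on generators as functions of $C_n$. They decompose into the eigenspaces $V_0,\dots,V_n$ of the dual polar graph. Here $V_k\subseteq M_{([n-k],[k])}$ and $V_n=M_{(\emptyset,[n])}$, and $V_0\oplus\dots\oplus V_k$ is spanned by the functions $\one_{U\subseteq C_n}$ with $\dim U=k$.

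\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item[(a)] \cite{Newman04,Tanaka06} A largest intersecting family of $n$-spaces of $\Fq^{2n}$ consists of all $n$-spaces on a point or of all $n$-spaces in a hyperplane.
\item[(b)] \cite{PSV11} Let $n\ge3$, and let $e\ge1$, or $e=1/2$ with $n$ even. The largest intersecting families of generators are those in Theorem \ref{thm:B}(a)(ii)--(iv). In $Q^+(2n-1,q)$ with $n\ge4$ even, the largest intersecting families within one class are those in Theorem \ref{thm:D}.
\item[(c)] \cite{Tanaka06} A non-empty intersecting family of generators whose characteristic function lies in $V_0\oplus V_1$ is a point-pencil.
\end{enumerate}
\end{theorem}

\section{Panels and additive functions}\label{sec:panels}

Versions of the following observation are used in \cite{BB17,HM23,Heering26}.

\begin{lemma}\label{lem:panel}
A maximal EKR-set contains none, one or all of the chambers of a panel.
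\end{lemma}

\begin{proof}
A chamber that is opposite to some chamber of a panel is opposite to all but one of them. So if $\cF$ contains two chambers of the panel, no member of $\cF$ is opposite to any chamber of the panel. Now use maximality.
\end{proof}

Suppose that $\cF$ is maximal and that $f=\sum_ig_i(C_i)$ is additive. Then on each $i$-panel, either $g_i$ is constant, or it takes one value on all chambers but one and is larger by exactly $1$ on that chamber. We call this chamber a \emph{peak}. Every peak belongs to $\cF$.

We write $i^*$ for the type opposite to $i$.

\begin{prop}\label{prop:single}
Let $\cF$ be an EKR-set of density $1/(\theta+1)$ in type $A_{2n-1}$ or $D_n$. Then there is a type $i=i^*$ such that $f(C)$ depends only on $C_i$.
\end{prop}

\begin{proof}
By \eqref{eq:ratio}, Theorem \ref{thm:eig} and \eqref{eq:refl}, the set $\cF$ is maximal and $f$ is additive. Write $f=c+\sum_ig_i$ with $\min g_i=0$. Each $g_i$ changes by an integer along a panel, so it is integer-valued.

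We first show that $c=0$. Fix $D\in\cF$ and let $O$ be the set of chambers opposite to $D$. The unipotent radical of the stabilizer of $D$ acts regularly on $O$, and the panels meet $O$ in the cosets of the simple root subgroups. The diagram is simply laced, so by the commutator relations these subgroups generate the unipotent radical. Hence $O$ is gallery connected. As $f=0$ on $O$, every $g_i$ is constant on $O$.

Among the chambers with $g_i=0$, choose $C$ as far from $D$ as possible. If $C\notin O$, then $C$ lies in a panel whose other $q\ge2$ chambers are all farther from $D$. At most one of these has $g_i>0$, a contradiction. So $g_i=0$ on $O$ for every $i$, and $c=0$.

By \eqref{eq:ratio} we now have
\[\sum_i\Bigl(Ag_{i^*}+\frac{g_i}\theta\Bigr)=\frac1\theta .\]
The $i$-th summand depends only on $C_i$, so it is a constant $\nu_i\ge0$. Choose $i$ with $g_i\ne0$. Then $\nu_i\ge1/\theta$, so $\nu_j=0$ for all $j\ne i$. This gives $g_j=g_{j^*}=0$ for all $j\ne i$. Hence $f=g_i$ and $i^*=i$.
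\end{proof}

\section{Application in each type}\label{sec:types}

\subsection{Type $A_{2n-1}$}

\begin{proof}[Proof of Theorem \ref{thm:A}(a)]
The listed sets have density $1/(q^n+1)$, so every largest EKR-set attains \eqref{eq:ratio}. Since $i^*=2n-i$, Proposition \ref{prop:single} shows that $f$ depends only on $C_n$. Two complementary $n$-spaces extend to opposite chambers, so the $n$-spaces that occur form a largest intersecting family. Now apply Theorem \ref{thm:known}(a).
\end{proof}

\subsection{Types $B_n$ and $D_n$: module $M_{([n-1],[1])}$}

We first check that (v) is an EKR-set. Let $C$ and $D$ belong to it, with $C_{n-1}$ opposite to $D_{n-1}$. Then $\langle C_{n-1},D_{n-1}\rangle^\perp$ meets $Q(2n,2)$ in a conic. Two of its three points lie in $Z$, and the third lies in both $C_n$ and $D_n$. So $C$ and $D$ are not opposite. A proportion $2^{n-1}/(2^n+1)$ of the points lies outside $Z$, so by \eqref{eq:peakdensity} below the density of (v) is $1/(2^n+1)$.

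In this subsection, a \emph{linear set} is a set of points that contains every line which it meets twice. In rank at least $2$, the complement of a proper linear set contains two non-collinear points. Indeed, take a point $R$ of the complement and two non-coplanar lines on $R$; each contains a second point of the complement.

\begin{prop}\label{prop:polar}
Let $\cF$ be a maximal EKR-set of density $1/(\theta+1)$ with $f=\sum_jg_j$ additive. Let $i\le n-1$ in type $B_n$ ($n\ge3$, $e>0$), or $i\le n-2$ in type $D_n$. Suppose that $g_i$ is not constant and equals $w(C_i)$ with $w\in\langle\one\rangle\oplus\cT$. Then either $i=1$ and $\cF$ is of the form (i), or $(e,q,i)=(1,2,n-1)$ and $\cF$ is of the form (v).
\end{prop}

\begin{proof}
We may assume that $\min w=0$. Let $Z$ be the support of $w$. \\

\noindent\textbf{Step 1: the local form of $w$.} Let $B$ be an $(i+1)$-space of the polar space. Any two hyperplanes of $B$ lie in a pencil, and a pencil gives an $i$-panel. So the function $U\mapsto w(U)$ on the hyperplanes of $B$ is constant, or it takes two values that differ by $1$. In the second case, the hyperplanes with the larger value are closed under forming pencils. They are therefore the hyperplanes on some $s$-space $S$ with $1\le s\le i$.

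A function on the points of $B$ is determined by its sums over hyperplanes. Hence $w|_B$ is a constant, or a constant plus $q^{1-s}\one_S$. In particular, if $B\not\subseteq Z$, then $B\cap Z$ is a subspace and
\begin{equation}\label{eq:local}
w|_B=q^{1-s}\one_{B\cap Z},\qquad s=\dim(B\cap Z).
\end{equation}
It follows that $Z$ is a proper linear set. It also follows that every chamber with $C_i\subseteq Z$ and $C_{i+1}\not\subseteq Z$ is a peak, and so lies in $\cF$. \\

\noindent\textbf{Step 2: the case $i=1$.} Let $Z_0=\{P\in Z:P^\perp\not\subseteq Z\}$. This set is non-empty because the collinearity graph is connected, and $w=1$ on $Z_0$ by \eqref{eq:local}.

Suppose that $P\in Z_0$ and $P'\in Z$ are not collinear. A line on $P$ that is not in $Z$ meets $P'^\perp$ outside $Z$. So $Z$ induces a proper linear set in $P^\perp\cap P'^\perp$, which has rank $n-1\ge2$. Choose non-collinear points $R,R'$ in $P^\perp\cap P'^\perp$ outside $Z$. The flags $(P,PR)$ and $(P',P'R')$ are opposite, so they extend to opposite chambers. Both of these are in $\cF$ by Step 1, a contradiction.

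Hence $Z\subseteq P^\perp$ for every $P\in Z_0$. A point $P'\in Z\setminus Z_0$ would give $P'^\perp\subseteq P^\perp$, which is impossible. So $Z=Z_0$ is a subspace of the polar space and $w=\one_Z$. By \eqref{eq:perp} it has at least $q^{n-1}$ points, so it is a generator.

Suppose that $D\in\cF$ has $D_1\not\subseteq Z$, and choose $P\in Z$ not collinear with $D_1$. The lines on $P$ opposite to $D_2$ form the complement of a proper linear set in $P^\perp/P$, so they are not all in $Z$. Then $D$ is opposite to a chamber with $C_1=P$ and $C_2\not\subseteq Z$, a contradiction. So $\cF$ is contained in a set (i), and equals it. \\

\noindent\textbf{Step 3: for $i\ge2$, every line meets $Z$.} Suppose that an $(i+1)$-space $B$ meets $Z$ in an $s$-space $S$ with $1\le s<i$. By \eqref{eq:local}, the value of $w$ on $S$ shows that every $(i+1)$-space on $S$ lies in $Z$ or meets $Z$ exactly in $S$. So every line of $S^\perp/S$ lies in $Z$ or misses $Z$. This polar space has rank at least $2$ and is thus connected, which gives $Z\cap S^\perp=S$. Then $w(S^\perp)=w(S)>0$, contradicting \eqref{eq:perp}.

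So an $(i+1)$-space that meets $Z$ does so in dimension at least $i$. As $i+1\ge3$, a plane that meets $Z$ does so in at least a line. Hence a line meets $Z$ if it is coplanar with a line that meets $Z$. In rank at least $3$ the lines are connected under coplanarity, so every line meets $Z$. \\

\noindent\textbf{Step 4: counting peaks.} Let $\rho$ be the proportion of points outside $Z$. A generator not in $Z$ meets $Z$ in a hyperplane. Among the maximal flags of such a generator, a proportion $q^{n-1-j}/[n]_q$ has $C_j\subseteq Z$ and $C_{j+1}\not\subseteq Z$, for $0\le j<n$. Comparing $j=i$ with $j=0$, we find that
\begin{equation}\label{eq:peakdensity}
\{C:C_i\subseteq Z,\ C_{i+1}\not\subseteq Z\}\quad\text{has density }q^{-i}\rho .
\end{equation}

Each point is on $v=[n-1]_q(\theta/q+1)$ lines. The collinearity graph has valency $qv$, and the complement of $Z$ induces a regular subgraph of valency $(q-1)v$. The second eigenvalue gives $(q-1)v\le\rho qv+(1-\rho)(q^{n-1}-1)$, that is,
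\[\rho\ge\frac{(q-1)\theta}{q(\theta+1)}.\]
The set in \eqref{eq:peakdensity} is contained in $\cF$, so $(q-1)q^{n+e-2-i}\le1$. Recall that $q\ge4$ if $e=1/2$. The only solutions are $(e,q,i)=(1,2,n-1)$ and $(0,2,n-2)$, and both give equality. So $\cF$ is the set in \eqref{eq:peakdensity}, we have $\rho<1/2$, and there are $(2^n-1)\theta/2$ points outside $Z$.

A proper linear set of a quadric that meets every line is a hyperplane section \cite{CS90}. A tangent hyperplane leaves $2^n\theta/2$ points outside, and a section that contains no generator has $\rho>1/2$. The only other sections are the $Q^+(2n-1,2)$ in $Q(2n,2)$. So $\cF$ is of the form (v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The listed sets attain \eqref{eq:ratio}, so every largest EKR-set does. By Proposition \ref{prop:single}, $f$ depends on a single type $i=i^*$. If $i\le n-2$, we apply \eqref{eq:refl} and Proposition \ref{prop:polar}. Otherwise $i\in\{+,-\}$, so $n$ is even, and we apply Theorem \ref{thm:known}(b).
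\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(a) for $e\ge1$ or $n$ even]
The listed sets attain \eqref{eq:ratio}. For a largest EKR-set we thus have $f-\mu\in M_{([n-1],[1])}\oplus V_n$. By \eqref{eq:refl}, $f=\sum_{i<n}w_i(C_i)+g(C_n)$ with $w_i\in\cT$. If some $w_i$ is non-zero, Proposition \ref{prop:polar} gives (i) or (v). Otherwise $f$ depends only on $C_n$, and Theorem \ref{thm:known}(b) gives (ii)--(iv).
\end{proof}

\subsection{Type $B_n$: module $M_{(\emptyset,[n])}$}

Now let $e=1/2$, let $n\ge7$ be odd, and write $q=r^2$, so that $\theta=r^{2n-1}$. By Theorem \ref{thm:eig}(b), the eigenvalues of $A$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
$\langle\one\rangle$ & $V_n$ & $M_{([n-1],[1])}$ & $M_{([n-1,1],\emptyset)}$ & all other modules\\ \hline
$1$ & $-r^{-n}$ & $-1/\theta$ & $r^{-2n}$ & in $[-r^{-3n},\,r^{3-3n}]$
\end{tabular}
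\end{center}
Only $V_n$ prevents us from using \eqref{eq:ratio}. We will show that functions in $V_n$ are too evenly spread to correlate with a set of density about $1/\theta$, in the spirit of hypercontractive inequalities on the cube. The tool is the interpretation of Krein parameters due to Cameron, Goethals and Seidel \cite{CGS78}.

\begin{lemma}\label{lem:moments}
Let $\psi\in V_n$.
\begin{enumerate}
\item[(a)] We have $\psi^2\in V_0\oplus V_1$, and $\E[\psi hh']=0$ for all $h,h'\in\cD$.
\item[(b)] We have $\E[\psi^6]\le\gamma\|\psi\|^6$, where $\gamma=(r^2-r+1)(r^4-r^3+r^2-r+1)$.
\item[(c)] If $h\in\cD$ has mean zero and $z\perp V_n$, then $|\ip z{\psi h}|\le r^2\|z\|\|\psi\|\|h\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_j(G,G')$ be the kernel of the projection onto $V_j$, for the uniform probability measure on generators. Then $K_j(G,G)=m_j:=\dim V_j$. By \cite[Theorem 9.4.3]{BCN89},
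\[m_n=\frac{r(\theta+1)}{r+1},\qquad m_1=\frac{(r\theta-1)(\theta+r^2)}{(r+1)(r^2-1)},\qquad m_{n-1}=\frac{(r\theta-1)(\theta+1)(\theta+r^4)}{r(r+1)(r^2-1)(r^3+1)}.\]
Functions in $V_n$ sum to zero over the $r+1$ generators on an $(n-1)$-space. Hence
\[K_n(G,G')=m_n(-r)^{\dim(G\cap G')-n}.\]
The pointwise square of $K_n$ is thus an affine function of the number of points of $G\cap G'$. So $K_n^2=m_n+c_2K_1$ for some constant $c_2$, and the diagonal gives $c_2m_1=m_n(m_n-1)$.

The ordering $V_0,\dots,V_n$ is $Q$-polynomial, so $K_nK_1$ is a combination of $K_n$ and $K_{n-1}$. The coefficient of $K_n$ is $\E[K_n^2K_1]/m_n=m_n-1$. So $K_nK_1=(m_n-1)K_n+c_3K_{n-1}$, where $c_3$ is again found on the diagonal. The two constants are
\[c_2=r(r-1)\frac{\theta+1}{\theta+r^2}\le r^2-r,\qquad c_3=r^2(r^2-r+1)\frac{\theta+1}{\theta+r^4}\le r^2(r^2-r+1).\]

If $\Lambda$ is the multiplication map on $V_i\otimes V_j$, then $\Lambda\Lambda^*$ has kernel $K_iK_j$. For $\psi,\psi'\in V_n$ and $\chi\in V_1$ we conclude that $\psi\psi'\in V_0\oplus V_1$ and $\psi\chi\in V_{n-1}\oplus V_n$. Writing subscripts for projections, we also get
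\begin{equation}\label{eq:krein}
\begin{gathered}
\|(\psi\psi')_1\|^2\le c_2\|\psi\|^2\|\psi'\|^2,\qquad \|(\psi\chi)_{n-1}\|^2\le c_3\|\psi\|^2\|\chi\|^2,\\
\|(\psi\chi)_n\|^2\le c_2\|\psi\|^2\|\chi\|^2 .
\end{gathered}
\end{equation}
The last inequality follows from the first, because $\ip{\psi\chi}{\psi'}=\ip\chi{\psi\psi'}$.

(a) We have just seen the first claim. The conditional expectation of $\one_{P\subseteq C_i}\one_{P'\subseteq C_j}$ given $C_n$ is a multiple of $\one_{\langle P,P'\rangle\subseteq C_n}$. This lies in $V_0\oplus V_1\oplus V_2$, which gives the second claim.

(b) Let $\|\psi\|=1$. Then $\psi^2=1+\chi$ with $\chi\in V_1$ and $\|\chi\|^2\le c_2$. By \eqref{eq:krein},
\[\E[\psi^6]=\|\psi+\psi\chi\|^2\le(1+c_2)^2+c_2c_3\le\gamma .\]

(c) Write $h=\chi+h'$, where $\chi=\E[h\mid C_n]\in V_1$. The projection of $\psi h$ onto $V_n^\perp$ is the orthogonal sum $(\psi\chi)_{n-1}+\psi h'$. As $c_3\le r^4$, it suffices to prove that $\|\psi h'\|^2\le r^4\|\psi\|^2\|h'\|^2$.

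Write $h=\sum_iw_i(C_i)$ for functions $w_i$ on points, and condition on $C_n=G$. For a point $P$ of $G$, let $\beta_{ij}$ be the covariance of $\one_{P\subseteq C_i}$ and $\one_{P\subseteq C_j}$. The matrix $(\beta_{ij})$ is positive semidefinite and does not depend on $P$ or $G$. For distinct points of $G$ the corresponding covariance is $-\beta_{ij}/([n]_q-1)$, by $2$-transitivity and because $C_j$ has a constant number of points. Hence
\[\E[h'^2\mid C_n=G]=\frac1{[n]_q-1}\sum_{\{P,P'\}\subseteq G}\ \sum_{i,j}\beta_{ij}\bigl(w_i(P)-w_i(P')\bigr)\bigl(w_j(P)-w_j(P')\bigr).\]
This is a non-negative combination of the functions $\one_{L\subseteq G}$, where $L$ is a line. So it remains to show that $\E[\psi^2\mid L\subseteq C_n]\le r^4\|\psi\|^2$.

The generators on $L$ form the dual polar graph of rank $n-2$. The restriction of $K_n$ to it is $(\theta+1)/(\theta r^{-4}+1)\le r^4$ times the kernel of the projection onto its last eigenspace. So the restriction map on $V_n$ has squared norm at most $r^4$, as required.
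\end{proof}

\begin{prop}\label{prop:herm}
If $\mu\ge1/(\theta+1)$, then $\mu=1/(\theta+1)$ and $f-\mu\in M_{([n-1],[1])}$.
\end{prop}

\begin{proof}
Write $f=\mu+\psi+h+z$, where $\psi\in V_n$, where $h\in\cD$ has mean zero, and where $z\perp V_n\oplus\cD$. Put $s=\|\psi\|^2$. \\

\noindent\textbf{Step 1.} From $\ip f{Af}=0$ and the table we obtain
\[0\ge\mu^2-r^{-n}s-\theta^{-1}\|h\|^2-r^{-3n}\|z\|^2 .\]
Since $\|h\|^2=\mu-\mu^2-s-\|z\|^2$, this is the same as
\begin{equation}\label{eq:first}
\mu\bigl((\theta+1)\mu-1\bigr)+(1-r^{-n-1})\|z\|^2\le(r^{n-1}-1)s .
\end{equation}
In particular $\|z\|^2\le r^{n-1}s$. If $s=0$, then $z=0$ and $\mu=1/(\theta+1)$. Equality then holds throughout, which forces $Ah=-h/\theta$, and we are done. So assume that $s>0$. \\

\noindent\textbf{Step 2.} Put $t=\E[f\psi^2]$ and $\kappa=r^{-n}t/(\mu s)$. By H\"older's inequality and Lemma \ref{lem:moments}(b), we have $t\le\mu^{2/3}\gamma^{1/3}s$. Hence $\kappa^3\le r^{-3n}\gamma(\theta+1)$.

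For $r=2$ we have $\gamma=33$, and this bound is at most $33\cdot8193/2^{21}<0.13$. For $r\ge3$ we use $\gamma<r^6$, and the bound is at most $r^{5-n}(1+1/\theta)<0.13$. So $\kappa<0.51$. \\

\noindent\textbf{Step 3.} Since $Af$ vanishes on $\cF$,
\[0=\ip{f\psi}{Af}=\mu s-r^{-n}t+\ip{f\psi}{Ah}+\ip{f\psi}{Az}.\]
By Lemma \ref{lem:moments}(a) we have $\ip{\psi^2}h=t-\mu s$ and $\ip{\psi^2}{Ah}=-(t-\mu s)/\theta$. As $Ah\in\cD$, the same lemma gives $\ip{\mu\psi}{Ah}=\ip{h\psi}{Ah}=0$. Expanding $f$ in the term $\ip{f\psi}{Ah}$, we therefore find
\begin{equation}\label{eq:second}
(1+\theta^{-1})\mu s=(r^{-n}+\theta^{-1})t-\ip z{\psi\,Ah}-\ip{f\psi}{Az}.
\end{equation}

We have $\|Ah\|\le\sqrt\mu/\theta$ and $\|z\|\le r^{(n-1)/2}\sqrt s$. Lemma \ref{lem:moments}(c) and the Cauchy--Schwarz inequality give
\[|\ip z{\psi\,Ah}|\le r^{(n+3)/2}\theta^{-1}s\sqrt\mu,\qquad |\ip{f\psi}{Az}|\le\sqrt t\,r^{3-3n}\|z\|\le r^{5/2-2n}s\sqrt{\kappa\mu}.\]
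Divide \eqref{eq:second} by $(1+\theta^{-1})\mu s$ and use $\mu^{-1/2}\le(1+\theta^{-1})r^{n-1/2}$. As $r\ge2$ and $n\ge7$, we obtain
\[1\le(1+r^{1-n})\kappa+r^{2-n/2}+r^{2-n}\sqrt\kappa<0.52+0.36+0.04,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(a) for $e=1/2$ and $n\ge7$ odd]
The sets (i) and (ii) have density $1/(\theta+1)$, so Proposition \ref{prop:herm} applies to a largest EKR-set. By \eqref{eq:refl} and Proposition \ref{prop:polar}, either $\cF$ is of the form (i), or $f\in V_0\oplus V_1$. In the second case Theorem \ref{thm:known}(c) gives (ii).
\end{proof}

\section{The remaining types over large fields}\label{sec:large}

Let $X$ be the variety of maximal flags of $V=\overline{\mathbb F}_q^{\,d}$. Its dimension is $N=\binom d2$. We consider two situations.
\begin{itemize}
\item In type $A_{2n}$, we let $d=2n+1$ and $r=q$, and $\Phi$ is the Frobenius map of $X$.
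\item For $H(2n-1,q)$, we let $d=2n$ and $r=\sqrt q$, and $\Phi(C)_i=C_{d-i}^\perp$, where $\perp$ refers to $\sum x_jy_j^r$.
\end{itemize}
In both, the chambers of the building form the set $X^\Phi$ of fixed points, and opposition is the restriction of opposition in $X$.

An \emph{EKR-variety} is an irreducible closed subset $Y\subseteq X$ without opposite flags. We write $Y_k$ for its image in the Grassmannian of $k$-spaces. Since $Y\times Y$ is irreducible, there is a single $k\le d/2$ such that
\begin{equation}\label{eq:onek}
C_k\cap D_{d-k}\ne0\qquad\text{for all }C,D\in Y .
\end{equation}

\subsection{EKR-varieties}

\begin{lemma}\label{lem:cover}
There is a constant $M$, depending only on $d$, with the following property. If $\cF$ is a maximal EKR-set with $|\cF|>Mr^{N-c-1}$, then there is a $\Phi$-stable EKR-variety $Y$ with $\codim Y\le c$ and $Y^\Phi\subseteq\cF$.
\end{lemma}

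\begin{proof}
Embed $X$ in $\PP(\bigotimes_i\bigwedge^iV)$. The map $\Phi$ is induced by an $r$-semilinear bijection of this tensor product. By Lang's theorem it is the Frobenius map over $\mathbb F_r$ in suitable coordinates.

Two flags are opposite exactly when the bilinear form $\prod_i(C_i\wedge D_{d-i})$ is non-zero on them. This form vanishes on the linear span of $\cF$. So the intersection $X'$ of $X$ with this span has no opposite flags, and $X'^\Phi=\cF$ by maximality.

By B\'ezout's inequality \cite[Example 12.3.1]{Fulton}, the degrees of the components of $X'$ sum to at most $\deg X$. Replace each component $Y$ that is not $\Phi$-stable by the components of $Y\cap\Phi(Y)$. These contain $Y^\Phi$, have smaller dimension, and have total degree at most $(\deg Y)^2$. After at most $N+1$ rounds, $\cF$ is covered by $\Phi$-stable irreducible subvarieties of $X'$ whose total degree is bounded in terms of $d$. Each of them has at most $2\deg(Y)r^{\dim Y}$ fixed points \cite{LR15}, and the lemma follows.
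\end{proof}

\begin{lemma}\label{lem:base}
Let $W$ and $W'$ be irreducible closed subsets of Grassmannians of $V$ such that every member of $W$ meets every member of $W'$. Then there are an irreducible closed $T\subseteq\PP(V)$ of dimension $t-1$ and positive integers $a,a'$ with $a+a'\ge t+1$ such that
\[\dim(\PP(U)\cap T)\ge a-1\quad(U\in W),\qquad\dim(\PP(U')\cap T)\ge a'-1\quad(U'\in W').\]
Moreover, some irreducible closed set $J\subseteq T\times W$ of incident pairs has dimension $\dim W+a-1$ and maps onto both factors. If $W=W'$, we may take $a=a'$.
\end{lemma}

\begin{proof}
The set $\{(x,U,U'):x\in\PP(U\cap U')\}$ maps onto $W\times W'$, so one of its components $I$ does. Let $T$, $J$ and $J'$ be the images of $I$ in $\PP(V)$, $\PP(V)\times W$ and $\PP(V)\times W'$. Define $a$ and $a'$ by $\dim J=\dim W+a-1$ and $\dim J'=\dim W'+a'-1$. The two displayed bounds follow from the theorem on fibre dimensions.

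Over a general point of $T$, the fibre of $I$ lies in the product of the fibres of $J$ and $J'$. Hence
\[\dim W+\dim W'\le\dim I\le\dim J+\dim J'-(t-1),\]
which gives $a+a'\ge t+1$. If $W=W'$, we use the larger of $J$ and $J'$ on both sides.
\end{proof}

The \emph{position} of a flag $C$ relative to a flag $E$ is the permutation $\sigma$ with $\dim(C_i\cap E_j)=|\{h\le i:\sigma(h)\le j\}|$. Its number of inversions $\ell(\sigma)$ is the gallery distance between $C$ and $E$. The next lemma is the usual Bott--Samelson argument.

\begin{lemma}\label{lem:near}
Let $Y\subseteq X$ be irreducible and closed. For every flag $E$ there is a $C\in Y$ whose position relative to $E$ satisfies $\ell(\sigma)\le\codim Y$.
\end{lemma}

\begin{proof}
If $Y\ne X$, then for some $i$ it is not a union of $i$-panels. The union of the $i$-panels that meet $Y$ is then irreducible and closed, and has dimension $\dim Y+1$. Now use induction on $\codim Y$.
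\end{proof}

Suppose that $\dim T=t-1$ and $\dim(\PP(C_k)\cap T)\ge a-1$ for all $C\in Y$. For a general flag $E$, the space $\PP(E_{d-t})$ misses $T$. Then $\dim(C_k\cap E_{d-t})\le k-a$, that is,
\begin{equation}\label{eq:large}
\text{at least $a$ of the values }\sigma(1),\dots,\sigma(k)\text{ exceed }d-t .
\end{equation}
Such a permutation has at least $a(d-k-t+a)$ inversions. Applying Lemma \ref{lem:near} to the preimage of $Y_k$ in $X$, we get
\begin{equation}\label{eq:codim}
\codim Y_k\ge a(d-k-t+a).
\end{equation}

\subsection{Type $A_{2n}$}

\begin{prop}\label{prop:Aeven}
Let $d=2n+1\ge5$. Up to duality, every EKR-variety of codimension at most $n+1$ is $\{C:P\subseteq C_n\}$ for some point $P$.
\end{prop}

\begin{proof}
Take $k\le n$ as in \eqref{eq:onek} and apply Lemma \ref{lem:base} to $Y_k$ and $Y_{d-k}$. We have $a\le k$ and $a'\le d-k$. By \eqref{eq:codim} and the inequality $xy\ge x+y-1$ for positive integers,
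\[\codim Y_k+\codim Y_{d-k}\ge a(d-k+1-a')+a'(k+1-a)\ge d .\]
So one of the two codimensions is at least $n+1$, and by duality we may assume that it is the first. Then $\codim Y_k=\codim Y=n+1$, so $Y$ is the full preimage of $Y_k$. Two disjoint $k$-spaces extend to opposite flags, so any two members of $Y_k$ meet.

Now apply Lemma \ref{lem:base} with $W=W'=Y_k$. This gives new parameters with $2a\ge t+1$. Put $b=d-k-t+a$. Then $ab\le n+1$ and $a+b\ge d-k+1\ge n+2$, and $b\ge2$ because $a\le k\le n$. If $a\ge2$, then $ab\ge2(a+b)-4\ge2n$, which is too large. So $a=t=1$ and $k=n$. Thus $T$ is a point $P$ contained in every $C_n$. Comparing dimensions finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(b)]
A largest EKR-set has at least $q^{N-n-1}$ elements, since $\{C:P\subseteq C_n\}$ does. For $q>M$, Lemma \ref{lem:cover} and Proposition \ref{prop:Aeven} show that, up to duality, $\cF$ contains all chambers with $P\subseteq C_n$. The point $P$ is rational because $Y$ is $\Phi$-stable.

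A chamber $D$ is opposite to none of these chambers exactly when $P\subseteq D_{n+1}$. So we have to find the largest EKR-sets inside
\[\cC'=\{C:P\subseteq C_{n+1},\ P\not\subseteq C_n\},\]
a set of density $q^n/[2n+1]_q$. Each $C\in\cC'$ gives a chamber $\bar C$ of $\Fq^{2n+1}/P$, with $\bar C_i=(C_i+P)/P$ for $i\le n$ and $\bar C_i=C_{i+1}/P$ for $i\ge n$. Every $\bar C$ arises from exactly $q^n$ chambers.

For $C,D\in\cC'$ and $i\le n$, we have $C_i\cap D_{2n+1-i}=0$ if and only if $\bar C_i\cap\bar D_{2n-i}=0$. So $C$ and $D$ are opposite if and only if $\bar C$ and $\bar D$ are. The result now follows from Theorem \ref{thm:A}(a).
\end{proof}

\subsection{The polar spaces $H(5,q)$ and $H(9,q)$}

\begin{prop}\label{prop:small}
Let $(n,c)=(3,4)$ or $(5,9)$. A $\Phi$-stable EKR-variety $Y$ of codimension at most $c$ is one of
\[\{C_1\subseteq G\subseteq C_{d-1}\},\qquad\{P\subseteq C_n\subseteq P^\perp\},\qquad\{\dim(C_n\cap G)\ge(n+1)/2\},\]
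where $P$ is a point and $G$ is a generator of $H(2n-1,q)$. The first two occur only for $n=5$.
\end{prop}

\begin{proof}
Note that $c\le d-1$, with equality only for $n=5$. Take $k$ as in \eqref{eq:onek} and apply Lemma \ref{lem:base} to $Y_k$ and $Y_{d-k}$. Let $E$ be any flag such that $\PP(E_{d-t})$ and $\PP(\Phi(E)_{d-t})$ both miss $T$; these flags form a dense open set. Choose $C\in Y$ as in Lemma \ref{lem:near}, with position $\sigma$.

The position of $\Phi(C)\in Y$ relative to $\Phi(E)$ is given by $\sigma^*(i)=d+1-\sigma(d+1-i)$. So both $\sigma$ and $\sigma^*$ have at most $c$ inversions. Both satisfy \eqref{eq:large} for $(k,a)$ and for $(d-k,a')$. \\

\noindent Case 1. $k=1$. The span $G$ of $Y_1$ lies in every member of $Y_{d-1}$. So $Y$ is contained in the irreducible variety $\{C_1\subseteq G\subseteq C_{d-1}\}$, which has codimension $d-1$. Hence $n=5$ and $Y$ equals this variety. Stability under $\Phi$ gives $G=G^\perp$. \\

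\noindent Case 2. $1<k<n$. Call the $t$ largest values \emph{large} and the others \emph{small}. Suppose that $\sigma$ has $\alpha$ large values in the first $k$ places and $\zeta$ small values in the last $k$ places. Then $\alpha\ge a$ and $k-\zeta\le t-a'<a$, so $\alpha+\zeta\ge k+1$. Suppose that the middle $d-2k$ places hold $u$ large and $u'$ small values. There are at least $\alpha\zeta+\alpha u'+u\zeta$ inversions between large and small values.

If $\alpha,\zeta\ge2$, this number is at least $2(k-1)+2(d-2k)\ge d$, which is too large. So either $(\alpha,\zeta)=(1,k)$ and $t=u+1$, or $(\alpha,\zeta)=(k,1)$ and $d-t=u'+1$. Put $t'=t$ or $t'=d-t$ accordingly. The number above then equals $d-k+(t'-1)(k-1)$, which forces $t'\le2$.

The same applies to $\sigma^*$, with the same alternative because $d\ge6$. So in $\sigma$, the $t'$ largest values and the $t'$ smallest values each take part in at least $d-k+(t'-1)(k-1)$ inversions with the other values. At most $t'^2$ inversions are counted twice. Hence $\ell(\sigma)\ge2(d-k)-1$ if $t'=1$, and $\ell(\sigma)\ge2d-6$ if $t'=2$. Both bounds are at least $d$, a contradiction. \\

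\noindent Case 3. $k=n$. We take $a=a'$ and put $b=n-t+a$, so that $a+b\ge n+1$. Let $x_1>\dots>x_n$ be the values $\sigma(1),\dots,\sigma(n)$, and let $\lambda_j=x_j-(n+1-j)$. Then $\lambda$ is a partition with $|\lambda|\le\ell(\sigma)$, and $\sigma^*$ gives the conjugate partition. By \eqref{eq:large}, both partitions contain a rectangle with $a$ rows and $b$ columns. Hence
\[2ab-\min(a,b)^2\le|\lambda|\le c .\]
This leaves $\{a,b\}=\{1,5\}$ with $n=5$, and $a=b=(n+1)/2$.

If $(a,b)=(1,5)$, then $T$ is a point $P$ in every $C_n$, and applying $\Phi$ gives $C_n\subseteq P^\perp$. If $(a,b)=(5,1)$, then $T$ is a hypersurface containing every $\PP(C_n)$. Here $\lambda=(5,1,1,1,1)$, so $\dim(C_5\cap E_5)=4$. Thus the section of $T$ by a general $\PP(E_5)$ contains a hyperplane of $\PP(E_5)$. By Bertini's theorem this section is reduced and irreducible, so $T$ is a hyperplane. Applying $\Phi$ again, we find a point $P$ with $P\subseteq C_n\subseteq P^\perp$ for all $C\in Y$. In both cases $Y=\{P\subseteq C_n\subseteq P^\perp\}$ by dimension, and $P$ is rational by stability.

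Finally let $a=b=(n+1)/2$. Then $t=n$ and $c=a^2$. By \eqref{eq:codim}, $Y$ is the full preimage of $Y_n$, and $\dim Y_n=n^2-a^2$. Let $J$ be as in Lemma \ref{lem:base}. Let $x$ be a smooth point of $T$, with tangent space $\PP(G_x)$, so that $\dim G_x=n$. If $(x,U)\in J$, then $\PP(U)\cap T$ has dimension at least $a-1$ at $x$. So $U$ belongs to
\[\Omega_x=\{U:x\subseteq U,\ \dim(U\cap G_x)\ge a\}.\]
This Schubert variety is irreducible of dimension $n(n-1)-a(a-1)=\dim J-\dim T$. The fibre of $J$ over $x$ has at least this dimension, so $\Omega_x\subseteq Y_n$.

Suppose that $G_x\ne G_y$ for smooth points $x$ and $y$. As $2\le a<n$, there is an $a$-space $S$ with $x\subseteq S\subseteq G_x$, $y\not\subseteq S$ and $S\not\subseteq G_y$. Then $\dim(S\cap G_y)\le a-1=n-a$. So there is an $a$-space $S'$ with $y\subseteq S'\subseteq G_y$ and $S\cap S'=0$. These two spaces extend to complementary members of $\Omega_x$ and $\Omega_y$, contradicting \eqref{eq:onek}.

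So $G_x=G$ does not depend on $x$, and $T=\PP(G)$. By dimension, $Y=\{\dim(C_n\cap G)\ge a\}$, and stability gives $G=G^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
The sets named in the theorem have at least $r^{N-c}$ elements. For $r>M$, Lemma \ref{lem:cover} and Proposition \ref{prop:small} show that a largest EKR-set contains a set (i), a set (ii), or a set $\{C:\dim(C_n\cap G)\ge(n+1)/2\}$. Only the last occurs for $n=3$.

Each of these is a maximal EKR-set, so $\cF$ equals it. Indeed, a point outside $G$ is opposite to a point of $G$, and a generator not on $P$ is opposite to a generator on $P$. A generator at distance at least $(n+1)/2$ from $G$ is opposite to one at distance at most $(n-1)/2$ from $G$, as one sees by extending a geodesic.

For $n=5$, the sets (i) and (ii) have the same size. The set (ii) uses
\[(r+1)(r^3+1)(r^5+1)(r^7+1)>r^{16}+r^{15}\]
generators. The third set uses $1+r[5]_q+r^4{5\brack2}_q=r^{16}+O(r^{14})$ generators, so it is smaller for large $r$.
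\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gen}]
The chambers on the members of a largest intersecting family form an EKR-set that is at least as large as (ii). By Theorem \ref{thm:B} this set is of the form (i) or (ii). Only (ii) is determined by $C_n$.
\end{proof}

\begin{remark}
The size of $q$ is used in this section only to apply Lemma \ref{lem:cover} and in the final comparison for $H(9,q)$. For $n=5$, the estimate in Step 2 of Proposition \ref{prop:herm} no longer keeps $\kappa$ away from $1$. This reflects the third family of Proposition \ref{prop:small}, whose size is asymptotically that of a point-pencil.
\end{remark}

\end{document}
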